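# The sigma-term form factor of the nucleon at large $N_c$: chiral logarithms to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral expansion of the scalar isoscalar nucleon form factor $\sigma(t)$ is derived at leading order in $1/N_c$, without choosing a model or a soliton profile. The non-linear pion cloud is matched to an arbitrary core that responds analytically to the quark mass. To all orders, logarithms enter $\sigma(t)$ and the nucleon mass only through the combination $m_\pi^4\ln m_\pi$, and the first one appears at order $m_\pi^7$. The leading logarithms depend only on $g_A$ and $f_\pi$ and are summed in closed form. In the nucleon mass they form a geometric series. The form factor is given through eighth chiral order, including its four-pion continuum. The results are compared with an earlier approximation in the chiral quark-soliton model.

## I. Introduction

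The pion-nucleon sigma-term $\sigma_{\pi N}$ measures the response of the nucleon mass $M_N$ to the light quark masses. Its extraction from scattering data involves the $t$-dependence of the form factor $\sigma(t)$ [1, 2]. In chiral perturbation theory at $N_c=3$, two-loop results exist for $M_N$ [3], for $\sigma_{\pi N}$ [4] and for the spectral function of $\sigma(t)$ [5]. The highest chiral logarithms of $M_N$ were computed through four and five loops in Ref. [6].

At large $N_c$ the nucleon is a classical object [7, 8]. Schweitzer [9] calculated $\sigma(t)$ in this limit in the chiral quark-soliton model ($\chi$QSM), using a trial profile and an approximation accurate to about 30%. He recovered the universal $m_\pi^3$ term [10]. The expansion could not be continued beyond it, and a term $m_\pi^4\ln m_\pi$ was suggested as the reason. The model was later solved numerically over a wide range of pion masses [11].

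Model-independent work has concentrated on the lowest orders. Manohar [12] observed that the classical field equation sums all non-analytic terms of order $N_c$, and solved its linearized form. Large-$N_c$ cancellations among loop graphs were exhibited in Refs. [13], and the two-pion cut of $\sigma(t)$ at large $N_c$ was discussed in Ref. [14].

In this note the non-linear problem is treated. Three results are obtained, which to my knowledge are new:

1. the logarithmic structure of $\sigma(t)$ and $M_N$ at every chiral order, Eqs. (16) and (25);
2. the sum of the leading logarithms, which come from graphs with arbitrarily many loops, Eqs. (18) and (26);
3. $\sigma(t)$ through eighth order, with the three-loop four-pion continuum in closed form, Eqs. (20) and (21).

The method is a classical renormalization group. Its use for large-$N_c$ baryons goes back to Dorey, Hughes and Mattis [15]. Logarithmic running of classical sources is known from Ref. [16], and its connection with matched asymptotic expansions from Ref. [17].

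Section II fixes the notation and Section III states the assumptions. The form factor is derived in Section IV and discussed in Section V. Section VI treats the nucleon mass, and Section VII concludes. The explicit coefficients are calculated in Appendices A and B.

## II. The scalar isoscalar form factor

For two flavours of common mass $m_q$ the form factor is defined by

$$
\langle N(p')|\,m_q(\bar uu+\bar dd)\,|N(p)\rangle=\sigma(t)\,\bar u(p')u(p),\qquad t=(p-p')^2 . \tag{1}
$$

One has $\sigma_{\pi N}=\sigma(0)$, and the shift to the Cheng-Dashen point is $\Delta_\sigma=\sigma(2m_\pi^2)-\sigma(0)$. Let $\sigma_\pi(t)$ be the form factor of the same operator in the pion. Applying the Feynman-Hellmann theorem to both hadrons gives

$$
\sigma_{\pi N}=\sigma_\pi(0)\,\frac{\partial M_N}{\partial m_\pi^2}. \tag{2}
$$

From now on $m\equiv m_\pi$. The constants $f\approx f_\pi$ and $g_A$ refer to the chiral limit, and $\Lambda$ is a fixed hadronic scale. The limit $N_c\to\infty$ is taken first, and only terms of order $N_c$ are kept in $\sigma(t)$ and $M_N$. The chiral expansion is then made at fixed $\tau$, where

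$$
\tau=t/m^2,\qquad L=\ln(\Lambda/m).
$$

"Order $n$" means $m^n$ times any power of $L$. As usual in chiral perturbation theory, all series are formal asymptotic series.

## III. The nucleon as a pion cloud with a core

*Assumptions.* Two properties are used.

(i) At leading order the nucleon is a static classical hedgehog [7, 8, 12, 15]. At distances $r\gg1/\Lambda$ only the pion field $\pi^a=f\hat r^aF(r)$ survives, and it is governed by the chiral Lagrangian at tree level. Meson loops are suppressed, so $m^2$ and all mesonic couplings are power series in $m_q$.

(ii) In the core, $r\sim1/\Lambda$, the fields and the scalar density are power series in $m_q$ and in the weak pion field that arrives from outside.

Property (ii) is the locality assumed in writing down any baryon chiral Lagrangian. In a soliton model it holds if the chiral-limit soliton has no normalizable zero mode in the hedgehog channel. Each order of perturbation theory then has a unique regular solution once the external field is specified. Nothing else about the core will be needed.

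*The field equation.* Local field redefinitions bring the quadratic pion Lagrangian to canonical form, with the physical mass $m$. Put $x=mr$ and $D=r\,d/dr$. The two-derivative Lagrangian gives $(r^2F')'=\sin2F+x^2\sin F$, so the full equation is

$$
\mathcal LF\equiv\big[(D+2)(D-1)-x^2\big]F=-wF^3+\dots,\qquad w=\frac43+\frac{x^2}6 . \tag{3}
$$

By Lorentz invariance and G-parity the omitted terms are multiples of

$$
x^{2j}\,(\Lambda r)^{-2l}\;D^{i_1}F\cdots D^{i_n}F,\qquad j,l\ge0, \tag{4}
$$

with odd $n\ge3$. They have either $n\ge5$ or $l\ge1$.

The equation $\mathcal LF=0$ has the solutions

$$
\begin{aligned}
F_-&=\frac{\cosh x-x\sinh x}{r^2}=\frac1{r^2}\Big(1-\frac{x^2}2-\frac{x^4}8-\dots\Big),\\
F_+&=\frac{3(x\cosh x-\sinh x)}{m^3r^2}=r\Big(1+\frac{x^2}{10}+\frac{x^4}{280}+\dots\Big).
\end{aligned}\tag{5}
$$

Both are analytic in $m^2$. At infinity the profile approaches their decaying combination,

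$$
F\to A_\pi\Big(F_-+\frac{m^3}3F_+\Big)=A_\pi m^2k(x),\qquad k(x)=\frac{(1+x)e^{-x}}{x^2}. \tag{6}
$$

The amplitude is related to the physical pion-nucleon coupling by $fA_\pi=3g_{\pi NN}/(8\pi M_N)$ [8]. Its chiral limit is $A_0=3g_A/(8\pi f^2)$, which is of order $N_c^0$.

*The scalar density.* With $j_0(z)=\sin z/z$, the form factor of a static field is

$$
\sigma(t)=\int_0^\infty dr\,I(r),\qquad I(r)=4\pi r^2j_0(r\sqrt{-t})\,S(r). \tag{7}
$$

Here $S$ is the vacuum-subtracted scalar density. In momentum space, a coupling of the scalar source to two pions is a polynomial in $t$ and in the two virtualities. The field equation trades off-shell terms for terms with four or more pions, and what remains is $\sigma_\pi(t)$. Outside the core one may therefore use

$$
S=f^2\Big[\frac12\sigma_\pi(t)F^2-\frac{m^2}{24}F^4+\dots\Big]. \tag{8}
$$

The dots stand for $m^2$ times monomials (4) with even $n\ge4$, having either $n\ge6$ or $l\ge1$. The ratio $\sigma_\pi(t)/m^2$ is a power series in $m^2/\Lambda^2$ and $t/\Lambda^2$ starting with 1.

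## IV. $\sigma(t)$ at large $N_c$

The core and the far zone $r\sim1/m$ are connected through the near zone $1/\Lambda\ll r\ll1/m$. All chiral logarithms arise there.

*The near zone.* Iterating Eq. (3) from $AF_-+BF_+$ gives

$$
F=\sum A^pB^qm^{2j}\Lambda^{-2l}\,r^{s}\,P_{pqjl}(\ln\mu r),\qquad s=-2p+q+2j-2l . \tag{9}
$$

Here $p+q$ is odd, the $P_{pqjl}$ are polynomials, and $\mu$ is an arbitrary scale.

The operator $(D+2)(D-1)$ is invertible on terms $r^sP(\ln\mu r)$ unless $s=-2$ or $s=1$. For these two exponents the solution acquires one more logarithm and a free constant. We fix the constant by $P_{pqjl}(0)=0$ for $p+q\ge3$. Then $A(\mu)$ and $B(\mu)$ are the coefficients of $r^{-2}$ and $r$ without logarithms, and they determine the solution uniquely.

Inserting (9) into (7) expands $I(r)$ in integer powers of $r$ and of $\ln\mu r$. Let $\Phi_\mu(r)$ be the term-by-term antiderivative without constant term. For $r$ in the near zone, define the inner and outer finite parts by

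$$
\int_0^rI=\Gamma(\mu)+\Phi_\mu(r),\qquad \int_r^\infty I=\Sigma(\mu)-\Phi_\mu(r),\qquad \sigma(t)=\Gamma(\mu)+\Sigma(\mu). \tag{10}
$$

*Running.* Put $\ell=\ln(\Lambda/\mu)$. Neither $F$ nor $\int_0^rI$ depends on $\mu$. It follows that:

- $dA/d\ell$ is the coefficient of $r^{-2}\ln\mu r$ in $F$;
- $dB/d\ell$ is the coefficient of $r\ln\mu r$ in $F$;
- $d\Gamma/d\ell$ is the coefficient of $1/r$, without logarithm, in $I$.

Anticipating Eq. (6), we write $B=m^3b$. A monomial in (9) then has order $3q+2j$. The linear solution has no logarithms, so only $p+q\ge3$ contributes to the running of $A$ and $B$.

For $dA/d\ell$ the condition $s=-2$ requires even $q$ and $p+l=1+j+q/2$. The order is therefore even. If $q=0$, then $p\ge3$ forces $j\ge2$, with equality only for $p=3$, $l=0$. If $q\ge2$, the order is at least 6. The lowest term is $m^4A^3$.

For $dB/d\ell$ the condition $s=1$ requires odd $q$ and $p+l=j+(q-1)/2$. The order is odd. If $q=1$, then $p\ge2$ forces $j\ge2$, with equality only for $p=2$, $l=0$. If $q\ge3$, the order is at least 9. The lowest term is $m^4A^2B$.

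For $d\Gamma/d\ell$, the terms of $I$ quadratic in $A$ and $B$ are $r^2j_0\,(AF_-+BF_+)^2$ times a constant. By Eq. (5) their odd powers start at $r^1$, so they do not contribute. The other terms are

$$
f^2m^2\,A^pB^qm^{2j}t^i\Lambda^{-2l}\,r^{\,s+2i+2}
$$

times logarithms, with even $p+q\ge4$. A term $1/r$ requires odd $q$ and $p+l=i+j+(q+3)/2$. The order is odd. If $q=1$, then $p\ge3$ forces $i+j\ge1$, with equality only for $p=3$, $l=0$. If $q\ge3$, the order is at least 11. The lowest terms are $m^4A^3B$ and $m^2tA^3B$.

In all three cases only finitely many monomials occur at a given order. The lowest ones have $l=0$, so they are fixed by the two-derivative Lagrangian. Appendix A gives

$$
\begin{aligned}
\frac{dA}{d\ell}&=m^4\Big[\frac{A^3}{42}+O(m^2)\Big],\qquad
\frac{db}{d\ell}=m^4\Big[-\frac{A^2b}{14}+O(m^2)\Big],\\
\frac{d\Gamma}{d\ell}&=-4\pi f^2m^7\Big[\Big(\frac17+\frac{17\tau}{84}\Big)A^3b+O(m^2)\Big].
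\end{aligned}\tag{11}
$$

Each $O(m^2)$ is a power series in $m^2$ whose coefficients are polynomials in $A$, $b$ and $\tau$.

*The condition at the core.* The growing mode $BF_+$ is the external field felt by the core. By (ii), at $\mu=\Lambda$,

$$
A=\mathcal A(B,m^2)=A_0+A_2m^2+\alpha B+\dots,\qquad \Gamma=m^2\,\mathcal S(B,m^2,t), \tag{12}
$$

with power series $\mathcal A$ and $\mathcal S$. Their coefficients are low-energy constants. In particular, $\alpha$ is the polarizability of the core in a hedgehog pion field.

*The condition in the far zone.* Put $a=A_\pi m^2$. In the variable $x$, the monomials (4) depend on $m$ only through $(m/\Lambda)^{2l}$. The solution with the tail (6) is therefore

$$
F=a\,k(x)+\sum_{n=3,5,\dots}\;\sum_{l\ge0}a^n\Big(\frac m\Lambda\Big)^{2l}\varphi_{nl}(x). \tag{13}
$$

Each $\varphi_{nl}$ solves $\mathcal L\varphi_{nl}=N_{nl}$, with a source built from terms of lower $n$. Explicitly,

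$$
\varphi_{nl}(x)=\frac12\int_x^\infty dx'\,\big[k(-x)k(x')-k(x)k(-x')\big]N_{nl}(x') .
$$

By induction, $\varphi_{nl}$ decays like $e^{-nx}$ up to powers, and at small $x$ it has an expansion in integer powers of $x$ and $\ln x$. The re-expanded series (13) solves Eq. (3). By the uniqueness noted above it is of the form (9).

At $\mu=m$ one has $\ln\mu r=\ln x$. Hence $A$, $b$ and $\Sigma$ can be read off without producing $L$:

$$
A=A_\pi\big[1+O(m^4)\big],\qquad b=\frac{A_\pi}3\big[1+O(m^4)\big],\qquad
\Sigma=m^3\big[\pi f^2A_\pi^2\,h(\tau)+O(m^2)\big]. \tag{14}
$$

The corrections are power series in $m^2$ with coefficients polynomial in $A_\pi$. The function $h$ is the finite part of the $k^2$ term (Appendix B):

$$
h(\tau)=-2+\frac{\tau-2}{2\sqrt\tau}\,\ln\frac{2+\sqrt\tau}{2-\sqrt\tau}=-3+\frac{5\tau}{12}+\dots \tag{15}
$$

*The structure to all orders.* It remains to integrate (11) from $\ell=0$ to $\ell=L$ under the conditions (12) and (14).

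Every derivative with respect to $\ell$ supplies a factor $m^4$ times a series in $m^2$. The final values of $A$ and $b$, expressed through the initial ones, are therefore power series in $m^2$ and

$$
y=m^4L .
$$

The same holds for $[\Gamma(m)-\Gamma(\Lambda)]/m^3$.

Eliminating $A_\pi$ and $A(\Lambda)$ leaves one equation for $b(\Lambda)$. It reads $b(\Lambda)=A_0/3$ plus terms carrying a positive power of $m$ or $y$, so iteration gives a unique formal solution.

Odd powers of $m$ enter this iteration only through $B=m^3b$ in Eq. (12). Thus $A(\Lambda)$, $b(\Lambda)$ and $A_\pi$ all have the form $X+m^3Y$, where $X$ and $Y$ are power series in $m^2$ and $y$. Sums and products preserve this form.

Now write $\sigma=\Gamma(\Lambda)+[\Gamma(m)-\Gamma(\Lambda)]+\Sigma(m)$ and set $P=m^2\mathcal S(0,m^2,t)$. The rest of $\Gamma(\Lambda)$ carries a factor $m^5$, and the other two terms carry a factor $m^3$. We obtain

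$$
\boxed{\;\sigma(t)=P(m^2,t)+m^3\,U(m^2,\,m^4L;\,\tau)+m^6\,V(m^2,\,m^4L;\,\tau)\;} \tag{16}
$$

where $P$ is a power series, and $U$ and $V$ are power series in their first two arguments.

A term $m^nL^k$ with $k\ge1$ can therefore occur only if $n\ge4k+3$ for odd $n$, or $n\ge4k+6$ for even $n$. There is no chiral logarithm through order 6, and none at order 8.

*The leading logarithms.* The terms $m^{4k+3}L^k$ are generated by $U(0,y;\tau)$. To find this function, let $m\to0$ at fixed $y$. Then $A(\Lambda)=A_0$, and only the displayed terms in (11) and (14) remain.

The first equation in (11) gives $A^{-2}=A_0^{-2}-m^4\ell/21$. The first two together show that $A^3b$ is constant. Hence

$$
A_\pi^2=\frac{A_0^2}{1-z},\qquad A^3b=\frac{A_\pi^4}3,\qquad
z\equiv\frac{A_0^2\,y}{21}=\frac{3g_A^2\,m^4}{448\pi^2f^4}\,\ln\frac\Lambda m . \tag{17}
$$

The right side of the equation for $\Gamma$ is then constant too. Integrating it and adding $\Sigma$ yields

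$$
\boxed{\;U(0,y;\tau)=\frac{9g_A^2}{64\pi f^2}\left[\frac{h(\tau)}{1-z}-\Big(4+\frac{17\tau}3\Big)\frac z{(1-z)^2}\right]\;} \tag{18}
$$

The prefactor equals $\pi f^2A_0^2$. No constant of the core other than $g_A$ enters, and no higher-derivative coupling. The term $z^k$ belongs to $2k+1$ loops in chiral perturbation theory.

The leading even terms arise from the shift $A_0\to A_0+\alpha m^3b(\Lambda)$ in Eq. (12). By Eq. (17), $b(\Lambda)=A_0/[3(1-z)^2]$. Therefore $V=\alpha\,b(\Lambda)\,\partial U/\partial A_0$ at this accuracy, or

$$
V(0,y;\tau)=\frac{3\alpha g_A^2}{32\pi f^2}\left[\frac{h(\tau)}{(1-z)^4}-\Big(8+\frac{34\tau}3\Big)\frac z{(1-z)^5}\right]. \tag{19}
$$

The odd-order bound stated after Eq. (16) is thus attained for every $k$. The even-order bound is attained as well unless $\alpha=0$.

## V. Discussion of the results

*The form factor through eighth order.* To this accuracy $\Sigma(m)$ contains only the $a^2$ term and the $a^4$ term with $l=0$. The core contribution $\Gamma(\Lambda)$ is a polynomial, since its first logarithm has order 9. The running of $\Gamma$ adds a single logarithm. With Appendix B one finds

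$$
\begin{aligned}
\sigma(t)={}&Q(m,t)+\pi f^2A_\pi^2\,m\,\sigma_\pi(t)\,h(\tau)\\
&+4\pi f^2A_\pi^4\,m^7\Big[G(\tau)-\Big(\frac1{21}+\frac{17\tau}{252}\Big)L\Big]+O(m^9L).
\end{aligned}\tag{20}
$$

Here $Q$ is a polynomial divisible by $m^2$, whose only terms odd in $m$ are $m^5$, $m^7$ and $m^5t$. The four-pion function is

$$
\begin{aligned}
G(\tau)&=\mathrm{f.p.}\int_4^\infty\frac{d\nu\,\rho(\nu)}{\nu^2-\tau},\\
\rho(\nu)&=\frac{\nu^2-2}{84}\,\ln\Big(1-\frac{\delta^2}{\nu^2}\Big)-\frac{\delta^2\,(\delta^4+24\delta^3+144\delta^2+288\delta+168)}{8064},
\end{aligned}\tag{21}
$$

with $\delta=\nu-4$. The symbol f.p. means that powers and logarithms of the upper limit are dropped.

Equation (21) checks Eq. (11). At large $\nu$ the positive odd powers in $\rho$ are $-17\nu^3/252-\nu/21$. Cutting the integral at $\nu=\Lambda/m$ therefore reproduces both coefficients of $L$ in Eq. (20), which were obtained separately in the near zone.

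*The spectral function.* With $\nu=\sqrt t/m$, Eq. (20) gives

$$
\operatorname{Im}\sigma(t)=\frac{\pi^2}2f^2A_\pi^2\,\sigma_\pi(t)\,\frac{t-2m^2}{\sqrt t}\,\theta(\nu-2)+2\pi^2f^2A_\pi^4\,m^7\,\frac{\rho(\nu)}\nu\,\theta(\nu-4)+\dots \tag{22}
$$

The first term is two-pion unitarity with degenerate $N$ and $\Delta$ Born terms, cf. Ref. [14]. The second term is negative for all $\nu>4$, and starts as $\rho\simeq-\delta^2/32$.

Every omitted term comes from a density that decays at least like $e^{-4mr}$. Below $t=16m^2$ the first term is therefore complete to all chiral orders. It does not vanish at $t=4m^2$, so $\sigma(t)$ has a logarithmic singularity there. The singularity noticed in Ref. [9] thus belongs to the limit $N_c=\infty$ itself, and no other analytic continuation can remove it. Its removal requires effects subleading in $1/N_c$, such as the recoil treated in Ref. [18].

*Comparison to the calculation in the $\chi$QSM.* The formula of Ref. [9] is Eq. (7) with

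$$
S=m^2f^2\,\frac{2\eta^2}{1+\eta^2},\qquad \eta=\frac12A_0m^2k(x). \tag{23}
$$

It has the correct term of order $m^3$. Equation (15) gives the corresponding slope as $\sigma'(0)=15g_A^2m/(256\pi f^2)$, where Ref. [9] prints 9 in place of 15.

The logarithms of (23) come from the $1/x$ terms in $x^2(2\eta^2-2\eta^4+\dots)$. There is no such term in $x^2k^2$, while its coefficient in $x^2k^4$ is $-28/15$. The first logarithm of $\sigma_{\pi N}$ is therefore

$$
+\frac{14\pi}{15}\,f^2A_0^4m^7L\quad\text{from Eq. (23)},\qquad\qquad
-\frac\pi3\,f^2A_0^4m^7L\quad\text{from Eq. (18)}. \tag{24}
$$

The suggested term $m^4\ln m$ is absent in both. At order 7 the approximation has the wrong sign, because the trial profile does not solve the non-linear equation (3). An exact self-consistent solution of the $\chi$QSM, or of any other model satisfying (i) and (ii), must give the second value.

*Size of the terms.* Take $g_A=1.27$, $f=92.4$ MeV, $m=138$ MeV and $\Lambda=770$ MeV. Then $z\approx0.009$ and $\pi f^2A_0^2m^3\approx22$ MeV.

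In units of the latter, the first logarithm is $-7z$ in $\sigma_{\pi N}$ and $-31z/3$ in $\Delta_\sigma$. These amount to about $-1.5$ MeV and $-2$ MeV. For orientation, dispersive analyses give $\sigma_{\pi N}=59.1(3.5)$ MeV [1] and $\Delta_\sigma=13.9(3)$ MeV [2].

These estimates only indicate a scale. A change of $\Lambda$ is compensated by the low-energy constants. Moreover, $1/N_c$ corrections are larger than these terms at the physical point, where $M_\Delta-M_N\approx2m$. The pole of Eq. (18) at $z=1$ lies outside the domain of the chiral expansion, and the closed form should be read as a generating function.

## VI. Pion mass dependence of $\sigma_{\pi N}$ and $M_N$

*Nucleon mass.* In Eq. (2), $\sigma_\pi(0)/m^2$ is a power series in $m^2$ starting with 1. Integrating $m^{n-1}L^k$ gives $m^nL^k/n$ plus lower powers of $L$. The structure (16) is therefore preserved:

$$
M_N=M_0(m^2)+m^3\,u(m^2,m^4L)+m^6\,v(m^2,m^4L), \tag{25}
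$$

with power series $M_0$, $u$ and $v$.

At $\tau=0$ the bracket in Eq. (18) equals $-\sum_k(4k+3)z^k$. The integration multiplies the term of order $4k+3$ by $2/(4k+3)$. Treating Eq. (19) in the same way, one finds

$$
\boxed{\;u(0,y)=-\frac{9g_A^2}{32\pi f^2}\,\frac1{1-z}\;}\qquad
v(0,y)=-\frac{3\alpha g_A^2}{32\pi f^2}\,\frac1{(1-z)^4}. \tag{26}
$$

The $z^0$ term of $u$ is the known result [10, 12]. The first chiral logarithm of the nucleon mass at order $N_c$ is

$$
\delta M_N=\frac{27\,g_A^4}{14336\,\pi^3f^6}\;m^7\ln\frac m\Lambda . \tag{27}
$$

This coefficient can be checked without the Feynman-Hellmann theorem. The quartic part of the static energy is $-\pi f^2\int dr\,wF^4$, and at first order it is evaluated on the tail (6). By Eq. (A1), the $1/r$ term of $wF^4$ is $4A_0^4m^7/(42\,r)$. The energy shift is thus $-(2\pi/21)f^2A_0^4m^7L$, which equals (27).

*The pion-nucleon coupling.* Equation (17) also sums the leading logarithms of the physical coupling:

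$$
\frac{g_{\pi NN}}{M_N}\bigg|_{\text{leading logs}}=\frac{g_A}{f}\,\frac1{\sqrt{1-z}} . \tag{28}
$$

This explains why logarithms are so sparse. The self-interaction of a dipole field $1/r^2$ produces a term $1/r^6$. It feeds back into the dipole moment only when multiplied by $(mr)^4$, so each logarithm costs four powers of $m$.

*Comparison to finite $N_c$.* Without the degenerate baryon tower, $M_N$ contains $m^{2n+2}L^n$ and $m^{2n+1}L^{n-1}$ [6], that is, one more logarithm for every two powers of $m$. Equation (25) shows that, with the tower included, every logarithm of these two series is absent at order $N_c$. This covers $m^4L$, $m^5L$, $m^6L^2$, $m^7L^2$ and all their successors. It extends the low-order cancellations of Refs. [13] to any number of loops. For chiral extrapolations it means that the $O(N_c)$ part of $M_N$ is a polynomial in $m$ through order 6.

## VII. Summary and conclusions

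The scalar form factor of the nucleon was studied at leading order in $1/N_c$, using only the classical pion field equation and the locality of the core. Its chiral expansion, and that of the nucleon mass, are power series in $m_\pi$ and $m_\pi^4\ln m_\pi$. The leading logarithms were summed in terms of $g_A$ and $f_\pi$. The leading logarithms at even orders were summed with one further constant. The form factor was obtained through eighth order, including the four-pion continuum.

These results replace the 30% approximation of Ref. [9] for the non-analytic part of $\sigma(t)$ by statements that are exact at order $N_c$. They also settle which terms follow the $m_\pi^3$ contribution.

The analytic part depends on the core and is not predicted, so the value of $\sigma_{\pi N}$ itself still requires a model, data or lattice QCD. Use at $N_c=3$ will also require the $\Delta$-nucleon splitting and recoil, which are not treated here.

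## Appendix A: Coefficients of the flow

Equation (5) gives

$$
F_-^3F_+=\frac1{r^5}\Big(1-\frac75x^2+\frac8{35}x^4+\dots\Big).
$$

The $1/r$ term of $wF_-^3F_+$ is therefore

$$
\Big(\frac43\cdot\frac8{35}-\frac16\cdot\frac75\Big)\frac{m^4}r=\frac{m^4}{14\,r}. \tag{A1}
$$

The Wronskian is $r^2(F_-F_+'-F_-'F_+)=3$. Variation of constants in Eq. (3), with $F=c_-F_-+c_+F_+$, gives

$$
c_-'=\tfrac13\,wF_+F^3,\qquad c_+'=-\tfrac13\,wF_-F^3 .
$$

Insert $F=AF_-+BF_+$ on the right. By (A1), the $1/r$ terms are $m^4A^3/(42r)$ and $-m^4A^2B/(14r)$. These are the first two equations in (11).

For the third, write $F=AF_-+BF_++A^3F_{30}+A^2BF_{21}+\dots$. Then

$$
\begin{aligned}
\mathcal LF_{30}&=-wF_-^3=-\frac4{3r^6}+\frac{11m^2}{6r^4}+\dots,\\
\mathcal LF_{21}&=-3wF_-^2F_+=-\frac4{r^3}+\frac{31m^2}{10\,r}+\dots
\end{aligned}
$$

Using $\mathcal Lr^s=(s+2)(s-1)r^s-m^2r^{s+2}$, one finds

$$
F_{30}=-\frac1{21r^6}+\frac{5m^2}{28r^4}+\dots,\qquad F_{21}=-\frac1{r^3}-\frac{21m^2}{20\,r}+\dots
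$$

The coefficient of $A^3B$ in $F^2/2-F^4/24$ is

$$
F_-F_{21}+F_+F_{30}-\frac16F_-^3F_+=-\frac{17}{14\,r^5}-\frac{m^2}{7r^3}+\dots \tag{A2}
$$

Multiply by $4\pi f^2m^2r^2(1+tr^2/6+\dots)$. The coefficient of $1/r$ is $-4\pi f^2m^2(m^2/7+17t/84)$, as stated in Eq. (11).

## Appendix B: The two-pion and four-pion terms

*Finite parts.* Let a density satisfy $x\,g(x)=\int d\nu\,\rho_g(\nu)e^{-\nu x}$. For large $\operatorname{Re}s$,

$$
\int_0^\infty dx\,x^sg(x)=(s-1)!\int d\nu\,\rho_g(\nu)\,\nu^{-s}. \tag{B1}
$$

The coefficient of $\tau^i$ in $\int dx\,x^2j_0(x\sqrt{-\tau})\,g$ is the moment $s=2i+2$ divided by $(2i+1)!$. Where the analytic continuation of (B1) has no pole, it equals the finite part on either side. Consequently

$$
\mathrm{f.p.}\int_0^\infty dx\,x^2j_0(x\sqrt{-\tau})\,g(x)=\mathrm{f.p.}\int\frac{d\nu\,\rho_g(\nu)}{\nu^2-\tau}, \tag{B2}
$$

up to a constant times $\tau^i$ for each $i$ at which there is a pole.

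*Two pions.* For $g=k^2/2$ one has $\rho_g=(\nu^2-2)/4$ on $\nu>2$. There are no poles at even $s$, and (B2) equals $h(\tau)/4$. This gives Eq. (15) and the second term of Eq. (20).

*The cubic correction to the tail.* The function $\varphi=\varphi_{30}$ in Eq. (13) is the unique solution of $\mathcal L\varphi=-wk^3$ that decays faster than $k$. With $E_1(x)=\int_x^\infty dx'\,e^{-x'}/x'$, it is

$$
\varphi=-\frac{e^{-3x}}{84}\Big(\frac4{x^6}+\frac{12}{x^5}+\frac3{x^4}+\frac1{x^3}+\frac2{x^2}\Big)+\frac{k(x)E_1(2x)}{42}-\frac{k(-x)E_1(4x)}{21}. \tag{B3}
$$

This is verified by comparing powers of $x$, using

$$
\begin{aligned}
\mathcal L\big[k(x)E_1(2x)\big]&=e^{-3x}\,(3+5x+4x^2)/x^2,\\
\mathcal L\big[k(-x)E_1(4x)\big]&=e^{-3x}\,(3+x-2x^2)/x^2,\\
\mathcal L\big[x^{-n}e^{-3x}\big]&=x^{-n}e^{-3x}\big[(n+1)(n-2)+6(n-1)x+8x^2\big].
\end{aligned}
$$

*Four pions.* The $a^4$ term of $S/(m^2f^2)$ is $g=k\varphi-k^4/24$, or

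$$
\begin{aligned}
g={}&-\frac{e^{-4x}}{168\,x^8}\big(15+60x+72x^2+36x^3+13x^4+4x^5\big)\\
&+\frac{k^2E_1(2x)}{42}-\frac{(1-x^2)\,E_1(4x)}{21\,x^4}.
\end{aligned}\tag{B4}
$$

On $\nu>4$, with $\delta=\nu-4$, the required inverse Laplace transforms are

$$
\begin{aligned}
x^{-n}e^{-4x}&\;\to\;\frac{\delta^{n-1}}{(n-1)!},\\
xk^2E_1(2x)&\;\to\;\int_2^{\nu-2}\frac{d\lambda}{2\lambda}\big[(\nu-\lambda)^2-2\big]=\frac{\nu^2-2}2\ln\frac{\nu-2}2-\frac{3\nu\delta}4,\\
\frac{1-x^2}{x^3}\,E_1(4x)&\;\to\;\int_4^\nu\frac{d\lambda}{2\lambda}\big[(\nu-\lambda)^2-2\big]=\frac{\nu^2-2}2\ln\frac\nu4-\frac{(3\nu-4)\delta}4 .
\end{aligned}
$$

Applying them to $xg$ gives

$$
\rho=\frac{\nu^2-2}{84}\ln\frac{8(\nu-2)}{\nu^2}+\frac{\delta(3\delta+4)}{168}-\frac1{168}\Big(\frac{\delta^6}{48}+\frac{\delta^5}2+3\delta^4+6\delta^3+\frac{13\delta^2}2+4\delta\Big).
$$

Since $8(\nu-2)=\nu^2-\delta^2$, this is Eq. (21). The polynomial part of Eq. (21) can also be written as

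$$
-\frac{\nu^6-96\nu^4+544\nu^3-984\nu^2+192\nu+640}{8064}.
$$

It has no $\nu^5$ term, so among the moments needed in (B2) only $i=0$ and $i=1$ have poles. The corresponding constants multiply $m^7$ and $m^5t$ and are absorbed in $Q$.
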